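# Shift-Share Designs with Correlated Shocks: Optimal Estimation and Exact Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shock-based inference in shift-share designs leaves the residuals unrestricted by assuming that the shocks are independent across sectors, or across known clusters of sectors. I determine what can be learned when the correlation of the shocks is also unrestricted and unknown. With one cross-section of shocks, no estimator is uniformly consistent. When the shocks are observed at $T$ exchangeable dates, I find the minimax rate of estimation for every array of exposure shares and every sample size. The rate is the reciprocal of an explicit norm of the shares. It is attained by an instrumental variables estimator with no tuning parameters, and, when consistent estimation is possible, by a confidence set that is valid in finite samples. Outcomes need to be observed only once. With $S$ equally sized sectors and one cross-section of outcomes, the rate is $\min(S,T)^{-1/2}$.

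## 1 Introduction

This paper asks how well the coefficient in a shift-share regression can be estimated when nothing is known about the correlation of the shocks across sectors, or of the residuals across regions. The model is

$$
Y_i=Y_i(0)+\beta\sum_{t=1}^T\sum_{s=1}^S w^\circ_{ist}\mathcal X_{st},\qquad i=1,\dots,N. \tag{1}
$$

Here $i$ is a region or a region-period pair, $\mathcal X_{st}$ is the shifter of sector $s$ at date $t$, and $w^\circ_{ist}$ is a known exposure. Dates may be finer than the periods over which outcomes are measured. For instance, $Y_i$ may be a ten-year change in employment, and $\mathcal X_{st}$ a quarterly shock to imports.

Adão, Kolesár and Morales (2019, henceforth AKM) show that regions with similar shares have correlated residuals, and derive standard errors that allow for any such correlation. Their argument requires many small shifters that are independent across known clusters. But input-output linkages and common factors, which make unobserved sectoral shocks move together, also act on the observed ones. When the shifters in their placebo exercise are correlated within one-digit sectors, their 5% tests reject a true null between 43% and 83% of the time. With one dominant sector, the rejection rate exceeds 75%.

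I replace independence across sectors with the assumption that the *timing* of the shocks is as good as random. The main result, Propositions 3 and 4, is that the best achievable estimation error is then of order

$$
\frac{\sigma}{\Psi(W)},\qquad
\Psi(W)=\max\Big\{\sum_t\operatorname{tr}(B_t'W_t):\ \sum_tB_tB_t'\preceq I_N,\ \ \big(\operatorname{tr}B_t'B_u\big)_{t,u}\preceq T I_T\Big\}. \tag{2}
$$

In this formula, $\sigma^2$ bounds the expected sum of squared residuals, and $W_t$ is the $N\times S$ matrix of exposures at date $t$, net of its average over dates. The upper and lower bounds match up to constants for every $N$, $S$, $T$ and $W$. They cover long differences, distributed lags, time-varying shares, dominant sectors, and designs with more sectors than regions. The covariance matrix of the shifters needs no factor, cluster or sparsity structure, and $T$ may be far too small to estimate it.

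The case in which each region specializes in one of $S$ equally sized sectors illustrates the formula. With one cross-section of outcomes and independent shifters, the error is of order $S^{-1/2}$. With unknown correlation, (2) gives $\min(S,T)^{-1/2}$. Each date in the history of the shocks thus makes up for about one independent sector.

The associated confidence set has correct coverage in finite samples without moment conditions. It can be combined with a set based on OLS, so that robustness costs at most a constant factor when the shifters happen to be independent. In a balanced panel, the estimator is exactly minimax. I also treat controls, instrumental variables, heterogeneous effects and serial dependence.

The closest work is Borusyak, Hull and Munro (2026). For a known assignment distribution, they show that whitening the recentered regressor minimizes a worst-case approximate variance among recentered instruments. My estimator applies their instrument to the distribution generated by permuting dates. Recentering and randomization inference follow Borusyak and Hull (2023); see also Alvarez, Ferman and Oliveira (2022). What is new is the rate (2) for an unknown shock distribution, the proof that the actual error of this estimator attains it, and the lower bound over all estimators.

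Other approaches restrict dependence or use different data. Borusyak, Hull and Jaravel (2022) allow clustered or weakly correlated shifters. Gao and Xu (2026) handle concentrated exposure while keeping the shifters conditionally independent. Goldsmith-Pinkham, Sorkin and Swift (2020) assume exogenous shares. Driscoll and Kraay (1998), Arkhangelsky and Korovkin (2019) and the long-panel analysis of Hahn, Kuersteiner, Santos and Willigrod (2024) need many periods of outcomes. Armstrong, Weidner and Zeleneev (2022) also reweight the singular values of a regressor, under a bound on the number of factors.

The norm in (2) is of the kind that appears in the noncommutative Khintchine inequality (Lust-Piquard and Pisier, 1991). My upper bound adapts the duality and moment arguments of that literature (Buchholz, 2001; Haagerup and Musat, 2007). The idea that a few random draws suffice to neutralize the large eigenvalues of a matrix is familiar from randomized trace estimation (Meyer, Musco, Musco and Woodruff, 2021).

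Section 2 gives an example, and Section 3 sets up the model. Section 4 contains the main results, Section 5 the extensions, and Section 6 concluding remarks. Proofs are in the Appendix.

## 2 Failure of existing methods: a placebo example

Let $N=S$, with region $s$ specialized in sector $s$. Let $\mathcal X_{st}=\lambda_sf_t+u_{st}$ and $Y_s=\lambda_s+v_s$. The unobserved loadings $\lambda_s$ equal $\pm1$ in equal proportions, and the $f_t$, $u_{st}$ and $v_s$ are independent standard normal. The researcher studies the effect of the date-$T$ shifter, which is zero. Fix $T\ge2$ and let $S\to\infty$.

The OLS coefficient converges to $f_T/(1+f_T^2)$, while the AKM standard error is $O_p(S^{-1/2})$. The true null is therefore rejected with probability tending to one.

Now let $J=I_T-\mathbf 1\mathbf 1'/T$, and let $\mathbf X=\mathcal XJ$ be the $S\times T$ matrix of demeaned shifters. Instrument the last column of $\mathbf X$ with the last column of $\mathbf X(\mathbf X'\mathbf X)^{-1/2}$. With $\tilde f=Jf$, we have $\mathbf X'\mathbf X/S\to J+\tilde f\tilde f'$ and $\mathbf X'Y/S\to\tilde f$. The estimator thus converges to

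$$
\frac{\tilde f_T\,(1+\|\tilde f\|^2)^{-1/2}}{\big[(J+\tilde f\tilde f')^{1/2}\big]_{TT}}.
$$

By symmetry across dates, the numerator has mean zero and variance at most $1/T$. The denominator is at least $1-1/T$.

**Remark 1.** Correlated shifters can make OLS inconsistent, so correcting its standard error is not enough. A history of the shifters reduces the error to order $T^{-1/2}$ without further outcome data.

The single strong factor in this example could also be estimated directly. The results below require no such structure.

## 3 Framework

### 3.1 Environment

I write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_*$ for the sum of singular values. Negative powers of singular matrices are Moore–Penrose powers. Throughout, $n=T-1$.

Let $\mathcal X_t\in\mathbb R^S$ collect the shifters at date $t$, and let $W_t^\circ$ be the matrix with entries $w^\circ_{ist}$. Exposures are held fixed, and may be any real numbers. Put $W_t=W_t^\circ-T^{-1}\sum_uW_u^\circ$ and $\bar{\mathcal X}=T^{-1}\sum_t\mathcal X_t$. Then (1) becomes

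$$
Y=\beta X+\epsilon,\qquad X=\sum_tW_t\mathcal X_t,\qquad \epsilon=Y(0)+\beta\sum_tW^\circ_t\bar{\mathcal X}. \tag{3}
$$

The residual $\epsilon$ is the outcome that would result if each sector's shocks were spread evenly over the dates. It includes the effect of sectoral trends. Unless stated otherwise, $T\ge2$ and $W=(W_1,\dots,W_T)\neq0$.

A *product design* has $W_t=\ell_t\otimes W_0$. Here $W_0$ is a region-by-sector share matrix, and $\ell_t$ has one entry per outcome period. Write $L=(\ell_1,\dots,\ell_T)$. A panel with one outcome per date has $L=J$. A single cross-section that responds to the sum of the shocks over $h$ dates, divided by $\sqrt h$, has $\|L\|_*=\sqrt{1-h/T}$.

### 3.2 The information in the shares

For an array $B=(B_1,\dots,B_T)$, let $G(B)$ be the $T\times T$ matrix with entries $\operatorname{tr}(B_t'B_u)$, and let $\|B\|_F^2=\operatorname{tr}G(B)$. Define $\Psi$ by the convex program (2), and let $\Psi_\infty(W)=\operatorname{tr}\big[(\sum_tW_tW_t')^{1/2}\big]$.

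**Proposition 1.** *For every array $W$,*

$$
\Psi(W)=\min_{W=W^1+W^2}\Big\{\Psi_\infty(W^1)+\sqrt T\operatorname{tr}\big[G(W^2)^{1/2}\big]\Big\}, \tag{4}
$$

*and $\|W\|_F\le\Psi(W)\le\Psi_\infty(W)$. In a product design in which $W_0$ has singular values $d_1\ge d_2\ge\cdots$,*

$$
\Psi(W)=\|L\|_*\max\Big\{\sum_ja_jd_j:\ |a_j|\le1,\ \sum_ja_j^2\le T\Big\}. \tag{5}
$$

*The maximum in (5) is between one half and one times $\sum_{j\le T}d_j+(T\sum_{j>T}d_j^2)^{1/2}$.*

We will see that $\Psi_\infty$ measures the information available when the shifters are known to be independent. The second constraint in (2) is thus the price of not knowing their correlation.

## 4 Finite-sample properties

### 4.1 Exact inference

#### Assumptions

**Assumption 1 (Random timing).** Conditional on $\epsilon$, the vectors $\mathcal X_1,\dots,\mathcal X_T$ are exchangeable.

This holds if the $\mathcal X_t$ are i.i.d. conditional on $Y(0)$, because $\epsilon$ is a function of $Y(0)$ and $\bar{\mathcal X}$. The joint distribution of the $S$ shifters at a given date is unrestricted. It may depend on $Y(0)$, so sectoral trends may be endogenous. Residuals may be correlated in any way across regions and periods.

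#### Theory

For a permutation $\pi$ of the dates, let $X^\pi=\sum_tW_t\mathcal X_{\pi(t)}$. Write $E_\pi$ and $\Pr_\pi$ for averages over a uniformly drawn $\pi$. Then $E_\pi X^\pi=0$ and

$$
E_\pi X^\pi X^{\pi\prime}=\Sigma:=\sum_tW_t\hat\Gamma W_t',\qquad
\hat\Gamma=\frac1n\sum_t(\mathcal X_t-\bar{\mathcal X})(\mathcal X_t-\bar{\mathcal X})'. \tag{6}
$$

Let $H$ be a positive semidefinite matrix that depends on the data only through the unordered collection of the $\mathcal X_t$. Define

$$
CI_\alpha(H)=\Big\{b:\ \Pr\nolimits_\pi\big(|X^{\pi\prime}H(Y-bX)|\ge|X'H(Y-bX)|\big)>\alpha\Big\}.
$$

The proposed estimator and confidence set are

$$
\hat\beta=\frac{X'\Sigma^{-1/2}Y}{D},\qquad D=X'\Sigma^{-1/2}X,\qquad CI_\alpha=CI_\alpha(\Sigma^{-1/2}). \tag{7}
$$

**Remark 2.** With one cross-section of outcomes in a product design, (7) is computed in three steps.

1. Form the region-by-date matrix $W_0\mathcal XJ$ of demeaned shift-share variables.
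2. Replace its nonzero singular values by one.
3. Multiply the result by $L'$, and use this vector as the instrument for $X$. For the test, permute the columns before multiplying.

Let $\mathcal F_0$ be generated by $\epsilon$ and the unordered collection of the $\mathcal X_t$. Let $\Pi$ be the projection onto the range of $\Sigma$.

**Proposition 2.** *Under Assumption 1, $\Pr(\beta\in CI_\alpha(H))\ge1-\alpha$. Moreover, conditional on $\mathcal F_0$, the variable $X'\Sigma^{-1/2}\epsilon$ has mean zero and variance $\|\Pi\epsilon\|^2$.*

Coverage follows from the usual randomization argument. The difficulty is to show that the procedure is informative, since $\hat\Gamma$ may be singular and far from the true covariance matrix.

### 4.2 The optimal rate

#### Assumptions

**Assumption 2 (Variation in the shifters).** $\mathcal X_t=m+\Lambda\xi_t$ for a vector $m$ and a matrix $\Lambda$ with any finite number of columns, where:

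(i) the $\xi_t$ are i.i.d. with independent coordinates, each having mean zero, variance one, sixth moment at most $\kappa$, and density at most $\kappa$;

(ii) $\Gamma=\Lambda\Lambda'\succeq I_S$.

The coordinates of $\xi_t$ are primitive shocks, common or idiosyncratic, and the unknown matrix $\Lambda$ transmits them to sectors. Every Gaussian distribution has a representation satisfying (i) with $\kappa=15$. Part (ii) fixes the units by normalizing a lower bound on the smallest eigenvalue of $\Gamma$. There is no upper bound on its eigenvalues.

#### Theory

**Proposition 3 (Upper bound).** *Suppose Assumptions 1 and 2 hold and $E\|\epsilon\|^2\le\sigma^2$. For all $\eta,\alpha\in(0,1)$, there is a constant $C$, depending only on $(\eta,\alpha,\kappa)$, such that*

$$
\Pr\big(|\hat\beta-\beta|\le C\sigma/\Psi(W)\big)\ge1-\eta .
$$

*If also $\Psi(W)^2\ge C\,E\|X\|^2$, then with probability at least $1-\eta$, every $b\in CI_\alpha$ satisfies $|b-\beta|\le C\sigma/\Psi(W)$.*

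No procedure does better, even in a much smaller model. Let $\mathcal G(\sigma)$ be the set of distributions with $Y=\beta X+\epsilon$ for some real $\beta$, in which:

- the $\mathcal X_t$ are i.i.d. $\mathcal N(0,\Gamma)$, with $\Gamma\succeq I_S$, $\operatorname{tr}\Gamma\le3S$ and $E\|X\|^2\le3\|W\|_F^2$;
- $\epsilon$ is Gaussian with mean zero, is independent of the shifters, and has $E\|\epsilon\|^2\le\sigma^2$.

**Proposition 4 (Lower bound).** *Let $T\ge1$, and let $W$ be any nonzero array, not necessarily summing to zero over dates. Put $\delta=\sigma/(1000\,\Psi(W))$.*

*(i) For every estimator $\tilde\beta$, some distribution in $\mathcal G(\sigma)$ has $\Pr(|\tilde\beta-\beta|\ge\delta/2)\ge0.45$.*

*(ii) For every confidence set with coverage at least $1-\alpha$ on $\mathcal G(\sigma)$, some distribution in $\mathcal G(\sigma)$ gives it diameter at least $\delta$ with probability at least $0.9-2\alpha$.*

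*If $\Gamma=I_S$ is known, both statements hold with $\Psi_\infty$ in place of $\Psi$.*

Propositions 3 and 4 establish (2). Along any sequence of designs, a uniformly consistent estimator exists if and only if $\sigma/\Psi(W)\to0$. If $E\|X\|^2=O(\sigma^2)$, the side condition for the confidence set then holds eventually.

With one cross-section of shifters, as in the baseline setting of AKM, $\Psi(W)=\|W\|_F$. This is at most $\sqrt N$ for nonnegative shares that sum to at most one in each region. With $\sigma^2=N$, Proposition 4 shows that the worst-case error does not vanish, however many sectors there are. Their restriction on dependence therefore cannot be dropped without additional data.

**Remark 3.** Suppose each region specializes in one of $S$ equally sized sectors, and $\sigma^2=N$. By (5), the optimal rate is $\min(S,T)^{-1/2}$ for one cross-section with $h\le T/2$. It is $(T\min(S,T))^{-1/2}$ for a panel with one outcome per date. In any product design, $\Psi\ge\Psi_\infty/2$ as soon as the $T$ largest singular values of $W_0$ account for half of their total.

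The two terms in (4) correspond to two kinds of unfavorable residuals. The first kind is correlated across regions with similar exposure, and is present even if $\Gamma$ is known. The second loads on the same latent sectoral characteristics as the shifters. When the number of these characteristics is a multiple of $T$, the researcher cannot separate a causal effect from chance comovement of their coefficients.

### 4.3 The cost of robustness

The rate (2) is a worst case. Valid inference can be sharper when the correlation happens to be mild. For a fixed positive semidefinite $H$, let $\bar\Sigma=EXX'$ and

$$
d_H=\operatorname{tr}(H\bar\Sigma),\qquad f_H^2=\operatorname{tr}(H\bar\Sigma H\bar\Sigma),\qquad v_H^2=E(X'H\epsilon)^2/d_H^2 .
$$

Here $v_H$ is the infeasible sandwich standard error of the estimator that uses $HX$ as an instrument. The ratio $d_H^2/f_H^2$ is the effective rank of $H^{1/2}\bar\Sigma H^{1/2}$.

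**Proposition 5.** *Suppose Assumptions 1 and 2 hold and $d_H>0$. There is a constant $C$, depending only on $(\eta,\alpha,\kappa)$, with the following property. If $T\ge C$ and $d_H^2\ge Cf_H^2$, then $CI_\alpha(H)\subseteq[\beta-Cv_H,\beta+Cv_H]$ with probability at least $1-\eta$.*

Thus $CI_{\alpha/2}\cap CI_{\alpha/2}(I_N)$ is valid under any correlation and satisfies the bound of Proposition 3. Under the conditions of Proposition 5, which do not require $T\to\infty$, it is also within a constant factor of the interval from regressing $Y$ on $X$ with the true standard error.

One can likewise intersect with the set for $H=(\sum_tW_tW_t')^{-1/2}$. When $\epsilon$ is independent of the shifters, this choice has $v_H\le\|\Gamma\|^{1/2}\sigma/\Psi_\infty(W)$, which matches the last statement of Proposition 4.

### 4.4 Exact optimality in balanced panels

In the panel design $L=J$, we have $X=\operatorname{vec}\mathbf X$ with $\mathbf X=W_0\mathcal XJ$. The denominator $D=\sqrt n\|\mathbf X\|_*$ does not depend on the order of the dates, and this yields a sharp constant.

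**Proposition 6.** *Let $L=J$, and fix any exchangeable distribution of the shifters with $D>0$ almost surely. Consider all $\beta$, and all residuals that satisfy Assumption 1 and $E[\|\epsilon\|^2\mid\mathcal X]\le\sigma^2$. The minimax mean squared error over all estimators equals $\sigma^2E[D^{-2}]$, and $\hat\beta$ attains it.*

## 5 Extensions

### 5.1 Controls and instrumental variables

Fixed controls are handled by projecting them out of $Y$ and of each $W_t^\circ$. The results apply to the projected array, since its entries were never required to be shares. Suppose the controls include the columns of $W_t^\circ\mathcal Z$ for all $t$, where $\mathcal Z$ is a matrix of sector characteristics. Then the shifters may contain a term $\mathcal Z\gamma_t$ with arbitrary $\gamma_t$, because this term drops out of every $X^\pi$.

Suppose next that $Y_1=\phi Y_2+\epsilon$, where $\epsilon$ satisfies Assumption 1. Replacing $Y-bX$ by $Y_1-bY_2$ in $CI_\alpha$ gives a confidence set for $\phi$. The proof of Proposition 2 applies unchanged, whatever the form or strength of the first stage. If the first stage is $Y_2=\beta X+\epsilon_2$, the error of the instrumental variables estimator is

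$$
\frac{X'\Sigma^{-1/2}\epsilon/D}{\beta+X'\Sigma^{-1/2}\epsilon_2/D}.
$$

Proposition 3 bounds both random terms when both residuals satisfy its conditions.

### 5.2 Heterogeneous effects

Let $Y_i=\beta_iX_i+\epsilon_i$, with fixed $\beta_i$. The estimand is the convex average $\beta^*=\sum_i(\Sigma^{1/2})_{ii}\beta_i/\operatorname{tr}\Sigma^{1/2}$, whose weights are observed.

**Proposition 7.** *Suppose Assumption 1 holds.*

*(i) In any design with $T\ge4$ and i.i.d. Gaussian shifters with $\Gamma\succeq I_S$, the first bound of Proposition 3 holds for $\hat\beta-\beta^*$, with $\sigma^2=E\|\epsilon\|^2+E\sum_i(\beta_i-\beta^*)^2X_i^2$.*

*(ii) Let $L=J$, and let the effects vary only across regions. For any $c>0$, the set*

$$
\{b:\ |X'\Sigma^{-1/2}(Y-bX)|\le c\,\|\Pi(Y-bX)\|\}
$$

*covers $\beta^*$ with probability at least $1-c^{-2}-1/n$.*

### 5.3 Serial dependence

If the shifters are a known distributed lag of observed exchangeable innovations, the lag weights can be absorbed into $W$, and all results apply.

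For dependence of unknown form, suppose the shifters are stationary and independent of $Y(0)$. Let $b(q)$ be the total variation distance between the joint law of $(\mathcal X_t)_{t\le0}$ and $(\mathcal X_t)_{t\ge q}$ and the product of their laws. Keep dates $q,2q,\dots$. By induction, the law of the retained shifters is within $Tb(q)/q$ of an i.i.d. law. Build the instrument from these dates, and use the full regressor in (1) as the treatment in Section 5.1. Coverage is then at least $1-\alpha-Tb(q)/q$.

## 6 Concluding remarks

Shift-share inference does not need independent shocks if a history of the shocks is available. The norm $\Psi(W)$, which can be computed before any outcome is seen, says how much that history is worth.

The price is an assumption about time: the distribution of the shocks must be stable across dates, and only their timing is used for identification. The constants in Propositions 3 and 4 are not sharp. I have not determined the optimal rate under serial dependence of unknown form, and the coverage result under heterogeneous effects is limited to balanced panels.

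## Appendix: Proofs

### A.1 Proof of Proposition 1

Let $B_{(1)}=(B_1,\dots,B_T)$ be the matrix with the $B_t$ side by side, and let $B_{(3)}$ be the matrix with rows $\operatorname{vec}(B_t)'$. The constraints in (2) say that $\max\{\|B_{(1)}\|,\|B_{(3)}\|/\sqrt T\}\le1$. The dual of a maximum of two norms is the infimal convolution of their duals. These duals are $\|W_{(1)}\|_*$ and $\sqrt T\|W_{(3)}\|_*$, which gives (4). Taking $B=W/\|W\|_F$ in (2) and $W^2=0$ in (4) gives the two inequalities.

In a product design, $\sum_tW_tW_t'=LL'\otimes W_0W_0'$ and $G(W)=\|W_0\|_F^2L'L$. Let $q_t$ be the columns of $(LL')^{-1/2}L$. Let $B_0$ be $W_0$ with each $d_j$ replaced by $a_j$. Then $B_t=q_t\otimes B_0$ is feasible and has value $\|L\|_*\sum_ja_jd_j$.

Conversely, by duality, the maximum in (5) equals $\min_{d=d^1+d^2}\{\sum_j|d_j^1|+\sqrt T\|d^2\|\}$. Splitting $W_0$ accordingly in (4) proves (5).

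Finally, put $x=\sum_{j\le T}d_j$ and $y=(T\sum_{j>T}d_j^2)^{1/2}$. Splitting $d$ at $j=T$ gives the upper bound $x+y$. The choice $a_j=\mathbb I\{j\le T\}$ has value $x$. If $y>x$, the choice $a_j=\mathbb I\{j>T\}Td_j/y$ is feasible, because $Td_j\le x$ for $j>T$, and it has value $y$. ∎

### A.2 Auxiliary results

**Lemma 1.** *Let $B$ attain the maximum in (2), and let $(W^1,W^2)$ attain the minimum in (4). Put $\Omega=(\sum_tW_t^1W_t^{1\prime})^{1/2}$ and $R=(G(W^2)/T)^{1/2}$. Then*

$$
W_t^1=\Omega B_t,\qquad W_t^2=\sum_uR_{tu}B_u,\qquad \Psi(W)=\operatorname{tr}\Omega+T\operatorname{tr}R .
$$

*If $\sum_tW_t=0$, one can choose $B$ with $\sum_tB_t=0$. Also, $\Psi((W_tQ)_t)\le\Psi(W)$ whenever $\|Q\|\le1$.*

*Proof.* Suppose $\|Z\|\le1$ and $\operatorname{tr}(Z'M)=\|M\|_*$, where $M=\sum_js_jp_jq_j'$ is a singular value decomposition with $s_j>0$. Then $p_j'Zq_j=1$ for all $j$. Hence $p_j'Z=q_j'$, and so $M=(MM')^{1/2}Z$.

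Since (2) and (4) are equal, this applies to $(Z,M)=(B_{(1)},W^1_{(1)})$ and to $(Z,M)=(B_{(3)}/\sqrt T,W^2_{(3)})$. The first two identities follow, and the third restates (4).

Demeaning $B$ over dates preserves both constraints, and it preserves the objective when $\sum_tW_t=0$. For the last claim, note that $(B_tQ')_t$ is feasible whenever $B$ is. ∎

In the next two lemmas, $\xi$ has independent coordinates as in Assumption 2(i). Necessarily $\kappa\ge1$.

**Lemma 2.** *For conformable $Q$ and $\theta>0$:*

*(a) $\operatorname{var}(\xi'Q\xi)\le2\kappa\|Q\|_F^2$;*

*(b) $\Pr(\|Q\xi\|^2<\theta^2\|Q\|_F^2/2)\le6\kappa\theta$.*

*Proof.* The variance in (a) equals $\sum_iQ_{ii}^2(E\xi_i^4-1)+\sum_{i<j}(Q_{ij}+Q_{ji})^2$.

For (b), I use the following result (Rudelson and Vershynin, 2015, Theorem 1.2). If independent variables have densities at most $\kappa$, then any linear combination whose coefficient vector has unit length has density at most $\sqrt2\kappa$. So each row $q_i'$ of $Q$ satisfies $|q_i'\xi|<\theta\|q_i\|$ with probability at most $3\kappa\theta$. By Markov's inequality, such rows account for more than half of $\|Q\|_F^2$ with probability at most $6\kappa\theta$. ∎

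**Lemma 3.** *Let $A=\sum_k\xi_kA_k$, where the $A_k$ are symmetric and $\sum_kA_k^2\preceq vI$. For every unit vector $x$,*

$$
(E\|A^3x\|^2)^{1/2}\le9\sqrt\kappa\,v^{3/2},\qquad E\|A^2x\|^2\le9\sqrt\kappa\,v^2 .
$$

*Proof.* The hypothesis gives $\sum_i\|A_iy\|^2\le v\|y\|^2$ and $\|\sum_iA_iy_i\|^2\le v\sum_i\|y_i\|^2$ for all vectors $y$ and $y_i$. Define $\chi_{ijk}$ by

$$
\xi_i\xi_j\xi_k=\chi_{ijk}+\mathbb I\{i=j\}\xi_k+\mathbb I\{j=k\}\xi_i+\mathbb I\{i=k\}\xi_j+\mathbb I\{i=j=k\}E\xi_i^3 .
$$

Substituting into $A^3x=\sum_{i,j,k}\xi_i\xi_j\xi_kA_iA_jA_kx$ gives five terms.

Each $\chi_{ijk}$ has the form $\xi_a\xi_b\xi_c$, $(\xi_a^2-1)\xi_b$ or $\xi_a^3-3\xi_a-E\xi_a^3$, with $a,b,c$ distinct. Its second moment is at most $4\kappa$. Two such variables are uncorrelated unless their index sets coincide, and at most six triples share an index set. The first term therefore has second moment at most $24\kappa\sum_{i,j,k}\|A_iA_jA_kx\|^2\le24\kappa v^3$.

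The second and third terms are $(\sum_iA_i^2)Ax$ and $A(\sum_iA_i^2)x$. Each has second moment at most $v^3$. The fourth has second moment

$$
\sum_j\Big\|\sum_iA_iA_jA_ix\Big\|^2\le v\sum_{i,j}\|A_jA_ix\|^2\le v^3 .
$$

The fifth has squared norm at most $\kappa v\sum_i\|A_i^2x\|^2\le\kappa v^3$.

Since $\sqrt{24}+4<9$, the first claim follows. The second follows from $\|A^2x\|^2=(Ax)'A^3x$ and the Cauchy–Schwarz inequality. ∎

### A.3 Proof of Proposition 2

Sampling without replacement gives

$$
E_\pi(\mathcal X_{\pi(t)}-\bar{\mathcal X})(\mathcal X_{\pi(u)}-\bar{\mathcal X})'=J_{tu}\hat\Gamma .
$$

Together with $\sum_tW_t=0$, this proves (6). In particular, $X$ lies in the range of $\Sigma$.

Conditional on $\mathcal F_0$, the order of the dates is uniform, while $H$, $\Sigma$ and $\epsilon$ are fixed. At $b=\beta$, the probability that defines $CI_\alpha(H)$ is therefore a valid p-value. By (6), $X'H\epsilon$ has conditional mean zero and conditional variance $s_H(\epsilon)^2$, where $s_H(e)=(e'H\Sigma He)^{1/2}$. For $H=\Sigma^{-1/2}$, $s_H(e)=\|\Pi e\|$. ∎

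I record a consequence for later use. If $b\in CI_\alpha(H)$, Markov's inequality under $\Pr_\pi$ gives $|X'H(Y-bX)|\le s_H(Y-bX)/\sqrt\alpha$. Write $Y-bX=\epsilon+(\beta-b)X$ and apply the triangle inequality to both sides. Whenever $X'HX>0$ and $X'HX\ge2s_H(X)/\sqrt\alpha$, this gives

$$
|b-\beta|\le\frac{2\big(|X'H\epsilon|+s_H(\epsilon)/\sqrt\alpha\big)}{X'HX}\qquad\text{for all }b\in CI_\alpha(H). \tag{8}
$$

### A.4 Proof of Proposition 3

Put $V_t=W_t\Lambda$ and $\Psi=\Psi(V)$, so that $X=\sum_tV_t\xi_t$. We have $W_t=V_t\Lambda'\Gamma^{-1}$ and $\|\Lambda'\Gamma^{-1}\|\le1$, so Lemma 1 gives $\Psi\ge\Psi(W)$. The main step is to find $c=c(\eta,\kappa)>0$ such that

$$
\Pr(D\ge c\Psi)\ge1-2\eta . \tag{9}
$$

*Step 1: comparison with an infeasible instrument.* Apply Lemma 1 to $V$, choosing $\sum_tB_t=0$. Let $z=\sum_tB_t\xi_t$. Since $X$ lies in the range of $\Sigma$, the Cauchy–Schwarz inequality gives

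$$
(z'X)^2\le D\cdot z'\Sigma^{1/2}z . \tag{10}
$$

The variable $z'X$ is a quadratic form in the stacked $\xi_t$, with matrix $B_{(1)}'V_{(1)}$. Its mean is $\Psi$. By Lemma 2(a) and $\|B_{(1)}\|\le1$, its variance is at most $2\kappa\|V\|_F^2$.

*Step 2: a bound on $Ez'\Sigma^{1/2}z$.* Let $\Xi=(\xi_1,\dots,\xi_T)$. For any array $F$, put $M_F=n^{-1/2}(F_1\Xi J,\dots,F_T\Xi J)$. Direct calculation gives

$$
EM_FM_F'=\sum_tF_tF_t',\qquad EM_F'M_F=G(F)\otimes J/n . \tag{11}
$$

Write $M=M_B$. Then $\Sigma=M_VM_V'$, and the permutation covariance matrix of $z$ is $MM'$, as in (6). Permuting the $\xi_t$ preserves their law and leaves $\Sigma$ unchanged. Also, $\Sigma^{1/2}=M_VQ'$ for some $Q$ with $\|Q\|\le1$. Hence

$$
Ez'\Sigma^{1/2}z=E\operatorname{tr}(\Sigma^{1/2}MM')\le E\|MM'M_V\|_* .
$$

By Lemma 1, $M_V=\Omega M+M(R\otimes I_T)$. Take spectral decompositions $\Omega=\sum_j\omega_jp_jp_j'$ and $R\otimes I_T=\sum_j\rho_jq_jq_j'$. Their eigenvalues are nonnegative and together sum to $\Psi$. By the triangle inequality,

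$$
\|MM'M_V\|_*\le\sum_j\omega_j\|MM'p_j\|\,\|M'p_j\|+\sum_j\rho_j\|MM'Mq_j\| .
$$

The matrix $A=\begin{pmatrix}0&M\\M'&0\end{pmatrix}$ is linear in the entries of $\Xi$. By (11), the two constraints in (2), and $T/n\le2$, it satisfies Lemma 3 with $v=2$. Therefore $E\|MM'Mq_j\|\le9\sqrt\kappa\,2^{3/2}\le26\sqrt\kappa$. By the Cauchy–Schwarz inequality, the same bound holds for $E[\|MM'p_j\|\,\|M'p_j\|]$. Thus

$$
Ez'\Sigma^{1/2}z\le26\sqrt\kappa\,\Psi . \tag{12}
$$

*Step 3: proof of (9).* Suppose first that $\Psi^2\ge8\kappa\|V\|_F^2/\eta$. By Chebyshev's inequality, $z'X\ge\Psi/2$ with probability at least $1-\eta$. By (10), (12) and Markov's inequality, $D\ge\eta\Psi/(104\sqrt\kappa)$ with probability at least $1-2\eta$.

Otherwise, $\|V\|_F>\Psi\sqrt{\eta/(8\kappa)}$. In this case, use $D\ge\|X\|^2/(\operatorname{tr}\Sigma)^{1/2}$ and $E\operatorname{tr}\Sigma=\|V\|_F^2$. Apply Markov's inequality to $\operatorname{tr}\Sigma$, and Lemma 2(b) to $X$ with $\theta=\eta/(6\kappa)$. With probability at least $1-2\eta$, this gives $D\ge\theta^2\sqrt\eta\,\|V\|_F/2$. So (9) holds in both cases.

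*Step 4: conclusion.* We have $\hat\beta-\beta=X'\Sigma^{-1/2}\epsilon/D$. By Proposition 2 and Markov's inequality, each of $|X'\Sigma^{-1/2}\epsilon|$ and $\|\Pi\epsilon\|$ exceeds $\sigma/\sqrt\eta$ with probability at most $\eta$. With (9), this proves the first claim.

For $H=\Sigma^{-1/2}$, $s_H(X)=\|X\|$, which exceeds $(E\|X\|^2/\eta)^{1/2}$ with probability at most $\eta$. If $\Psi(W)^2\ge4E\|X\|^2/(c^2\alpha\eta)$, the condition for (8) holds outside this event and the one excluded in (9). The second claim follows. Replacing $\eta$ by $\eta/5$ completes the proof. ∎

### A.5 Proof of Proposition 4

Take $W^1,W^2,\Omega,R$ from Lemma 1, and write $\Psi=\Psi(W)$. For an array $F$ and an $S\times T$ matrix $x$ with columns $x_t$, write $F[x]=\sum_tF_tx_t$. Let $\mathrm{TV}$ denote total variation distance.

*Step 1: a prior.* Let $r=200T$ and $\Gamma=I_S+\Lambda_0\Lambda_0'/r$, where $\Lambda_0$ is $S\times r$ with independent standard normal entries. Given $\Gamma$, let $\mathcal X$ and $\mu$ be independent $S\times T$ matrices with i.i.d. $\mathcal N(0,\Gamma)$ columns. Let $\zeta\sim\mathcal N(0,I_N)$ be independent of everything else, and set

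$$
\epsilon=\gamma\big(\Omega^{1/2}\zeta+W^2[\mu R^{-1/2}]\big),\qquad\gamma^2=\sigma^2/(3\Psi).
$$

Given $\Gamma$, this residual is Gaussian and independent of $\mathcal X$. We have $W^2[\mu R^{-1/2}]=F[\mu]$ with $F_u=\sum_t(R^{-1/2})_{ut}W_t^2$, and $\|F\|_F^2=T\operatorname{tr}R$.

For $Q\succeq0$, the variable $\operatorname{tr}(Q\Gamma)$ has mean $2\operatorname{tr}Q$ and variance $2\|Q\|_F^2/r$. It therefore exceeds $3\operatorname{tr}Q$ with probability at most $2/r\le0.01$. Apply this to $I_S$, $\sum_tW_t'W_t$ and $\sum_tF_t'F_t$. Outside an event of prior probability at most $0.03$, the distribution given $\Gamma$ belongs to $\mathcal G(\sigma)$, since then $E[\|\epsilon\|^2\mid\Gamma]\le\gamma^2(\operatorname{tr}\Omega+3T\operatorname{tr}R)\le\sigma^2$.

*Step 2: reduction.* Let $P_\beta$ be the law of $(\mathcal X,Y)$ after integrating over $\Gamma$, and put $\theta=\beta/\gamma$. By Lemma 1, $W^1[\mathcal X]$ lies in the range of $\Omega$, and $W^2[\mathcal X]=W^2[\mathcal XR^{1/2}R^{-1/2}]$. Hence

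$$
Y=\gamma\big(\Omega^{1/2}\zeta_\theta+W^2[\mu_\theta R^{-1/2}]\big),\qquad
\zeta_\theta=\zeta+\theta\Omega^{-1/2}W^1[\mathcal X],\qquad\mu_\theta=\mu+\theta\mathcal XR^{1/2}.
$$

The data are thus a fixed function of $(\mathcal X,\mu_\theta,\zeta_\theta)$. Conditional on $(\mathcal X,\mu)$, the vector $\zeta_\theta$ is a shifted standard normal. Replacing it by $\zeta$ changes the joint law in total variation by at most

$$
\tfrac12|\theta|\,E\|\Omega^{-1/2}W^1[\mathcal X]\|\le\tfrac12|\theta|(2\operatorname{tr}\Omega)^{1/2}\le|\theta|\sqrt\Psi . \tag{13}
$$

It remains to compare $(\mathcal X,\mu)$ with $(\mathcal X,\mu_\theta)=(\mathcal X,\mu)K$, where

$$
K=\begin{pmatrix}I_T&\theta R^{1/2}\\0&I_T\end{pmatrix}.
$$

*Step 3: removing the dependence on $S$.* We can write $(\mathcal X,\mu)=U+\Lambda_0\Phi/\sqrt r$, where $U$ and the $r\times2T$ matrix $\Phi$ have independent standard normal entries. Now condition on $\Phi$ instead of $\Lambda_0$. The rows of $(\mathcal X,\mu)$ are then i.i.d. $\mathcal N(0,I+\mathcal W/r)$, where $\mathcal W=\Phi'\Phi$ is a Wishart matrix.

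The rows of $(\mathcal X,\mu)K$ have the same form, with $\mathcal W$ replaced by $K'\mathcal WK+\Delta$, where $\Delta=r(K'K-I)$. The distance between the two laws is therefore at most

$$
\mathrm{TV}(K'\mathcal WK+\Delta,\mathcal W)\le\mathrm{TV}(\Phi K,\Phi)+\mathrm{TV}(\mathcal W+\Delta,\mathcal W). \tag{14}
$$

Put $a^2=\theta^2\operatorname{tr}R$, and suppose $a\le1$. Since $\det K=1$, the Kullback–Leibler divergence of $\Phi K$ from $\Phi$ is $ra^2/2$. By Pinsker's inequality, the first term on the right of (14) is at most $a\sqrt r/2$.

For the second term, let $\nu=r-2T$. The density $p$ of $\mathcal W$ is proportional to $\det(w)^{(\nu-1)/2}e^{-\operatorname{tr}w/2}$ on positive definite matrices. Extended by zero, it is continuously differentiable on all symmetric matrices. Integrating its directional derivative along the shift gives

$$
\mathrm{TV}(\mathcal W+\Delta,\mathcal W)\le\tfrac12\int|\partial_\Delta p|=\tfrac12E|\mathcal S|,\qquad
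\mathcal S=\tfrac{\nu-1}2\operatorname{tr}(\mathcal W^{-1}\Delta)-\tfrac12\operatorname{tr}\Delta .
$$

The inverse Wishart moments (von Rosen, 1988) are $E\mathcal W^{-1}=I/(\nu-1)$ and, for symmetric $\Delta$,

$$
\operatorname{var}\operatorname{tr}(\mathcal W^{-1}\Delta)=\frac{2(\operatorname{tr}\Delta)^2+2(\nu-1)\|\Delta\|_F^2}{\nu(\nu-1)^2(\nu-3)} .
$$

Since $(\operatorname{tr}\Delta)^2\le2T\|\Delta\|_F^2$, it follows that

$$
E\mathcal S^2\le\frac{r-1}{2\nu(\nu-3)}\|\Delta\|_F^2\le\frac{\|\Delta\|_F^2}{r}\le r(2a^2+a^4)\le3ra^2 .
$$

Using $T\operatorname{tr}R\le\Psi$, the distance in (14) is at most $(1+\sqrt3)a\sqrt r/2\le20|\theta|\sqrt\Psi$.

*Step 4: conclusion.* At $\beta=\delta$, we have $a\le|\theta|\sqrt\Psi=\sqrt3/1000$. Adding (13) gives $\mathrm{TV}(P_\delta,P_0)\le21\sqrt3/1000<0.04$.

Now condition the prior on the event from Step 1. This moves each of $P_0$ and $P_\delta$ by at most $0.03$. The result is two mixtures of distributions in $\mathcal G(\sigma)$, with $\beta=0$ and $\beta=\delta$, at distance at most $0.1$.

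Under these two mixtures, the probabilities of an error of at least $\delta/2$ sum to at least $0.9$, which proves (i). Under the first mixture, a valid confidence set contains $0$ with probability at least $1-\alpha$, and contains $\delta$ with probability at least $0.9-\alpha$. This proves (ii).

For the last statement, take $\Gamma=I_S$, $W^1=W$ and $W^2=0$, and replace $\Psi$ by $\Psi_\infty(W)=\operatorname{tr}\Omega$. Only the bound (13) is then needed. ∎

### A.6 Proof of Proposition 5

Let $F_t=H^{1/2}W_t\Lambda$. Then $X'HX=\|\sum_tF_t\xi_t\|^2$ has mean $d_H$. By Lemma 2(a), its variance is at most $2\kappa f_H^2$.

By exchangeability, $Es_H(X)^2=E\operatorname{tr}(H\Sigma H\Sigma)=E\|M_F'M_F\|_F^2$. By (11), $\|EM_F'M_F\|_F^2=\|G(F)\|_F^2/n\le d_H^2/n$.

Entry $(a,b)$ of block $(t,u)$ of $M_F'M_F$ is a quadratic form in the entries of $\Xi$. Its matrix has squared Frobenius norm $n^{-2}J_{aa}J_{bb}\|F_t'F_u\|_F^2$, and these numbers sum to $f_H^2$. Lemma 2(a) thus gives

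$$
Es_H(X)^2\le d_H^2/n+2\kappa f_H^2 .
$$

For large enough $C$, it follows that $X'HX\ge d_H/2\ge2s_H(X)/\sqrt\alpha$ with probability at least $1-\eta/2$. Finally, $Es_H(\epsilon)^2=E(X'H\epsilon)^2=v_H^2d_H^2$. The claim follows from (8) and Markov's inequality. ∎

### A.7 Proof of Proposition 6

Here $\Sigma=J\otimes\mathbf X\mathbf X'/n$, so $D=\sqrt n\|\mathbf X\|_*=\operatorname{tr}\Sigma^{1/2}$ is $\mathcal F_0$-measurable. By Proposition 2,

$$
E(\hat\beta-\beta)^2=E[\|\Pi\epsilon\|^2D^{-2}]\le\sigma^2E[D^{-2}].
$$

For the converse, let $\epsilon\mid\mathcal X\sim\mathcal N(0,\sigma^2\Sigma^{1/2}/D)$. This law does not depend on the order of the dates, so Assumption 1 holds. Also, $E[\|\epsilon\|^2\mid\mathcal X]=\sigma^2$. Given $\mathcal X$, the model is a Gaussian regression with information $D^2/\sigma^2$ about $\beta$. Under the prior $\beta\sim\mathcal N(0,k)$, the Bayes risk is $E[(D^2/\sigma^2+1/k)^{-1}]$. This increases to $\sigma^2E[D^{-2}]$ as $k\to\infty$. ∎

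### A.8 Proof of Proposition 7

Let $\Delta=\operatorname{diag}(\beta_i-\beta^*)$, so that $\operatorname{tr}(\Delta\Sigma^{1/2})=0$. Then

$$
D(\hat\beta-\beta^*)=X'\Sigma^{-1/2}\epsilon+g,\qquad g=X'\Sigma^{-1/2}\Delta X .
$$

(i) By (9) and Proposition 2, it suffices to show that $Eg^2\le48E\|\Delta X\|^2$.

Rotate the rows of $\mathcal XJ$ within $\mathbf 1^\perp$ by an independent uniform $O\in SO(n)$. This preserves the law of $\mathcal XJ$, and leaves $\Sigma$ and $\Delta$ unchanged. Condition on the unrotated shifters, and let $o=\operatorname{vec}O$. For $n\ge3$, $Eoo'=I/n$. Hence $X=\sqrt n\,Zo$ for a fixed matrix $Z$ with $ZZ'=\Sigma$. Thus $g=n\,o'Qo$, where $Q=Z'\Sigma^{-1/2}\Delta Z$ has trace zero and $\|Q\|_F^2\le\operatorname{tr}(\Delta\Sigma\Delta)$.

The Poincaré inequality on $SO(n)$ states that $\operatorname{var}g\le\frac4{n-2}E\|\nabla g\|^2$ (Meckes, 2019, Chapter 5). Here $E\|\nabla g\|^2\le4n\|Q\|_F^2$. So the conditional second moment of $g$ is at most $48\operatorname{tr}(\Delta\Sigma\Delta)$, whose expectation is $48E\|\Delta X\|^2$.

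(ii) Now $g$ is invariant to permutations of the dates, so it equals its permutation average $\operatorname{tr}(\Delta\Sigma^{1/2})=0$.

View $e=\Pi\epsilon$ and $u=\Pi\Delta X$ as region-by-date matrices. Both have zero row sums. Permuting the dates of the shifters fixes $e$ and permutes the columns of $u$. Let $\rho$ be the cosine of the angle between $e$ and $u$, and let $\tau=X'\Sigma^{-1/2}\epsilon/\|e\|_F$, with $0/0=0$. The calculation behind (6) gives

$$
E[\rho^2\mid\mathcal F_0]=\frac{\|e'u\|_F^2}{n\|e\|_F^2\|u\|_F^2}\le\frac1n ,
$$

and Proposition 2 gives $E[\tau^2\mid\mathcal F_0]\le1$. Since $\|e+u\|_F^2\ge(1-\rho^2)\|e\|_F^2$, failure to cover implies $\tau^2/c^2+\rho^2>1$. Markov's inequality completes the proof. ∎
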